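\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Thresholds for the selection of radial vortex sheets in an oscillating drive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oscillating rotation converts the vorticity of superfluid $^3$He-A into radial vortex sheets. So far the rules of this selection have come from measurement and simulation. We derive thresholds from the equations of motion of a thin sheet. In a fast drive a vortex line, treated as a closed sheet, is stretched without bound along the radius if the mean magnitude of the Magnus force exceeds four times the sheet tension, and it stays bounded below this value. Coaxial sheets buckle between two critical frequencies, which we give in closed form. Radial sheets withstand an oscillating counterflow of any amplitude and frequency. In a large sample at the equilibrium spacing they are the only pattern that does.
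\end{abstract}
\maketitle

A superfluid has two ways of imitating solid-body rotation. Landau and Lifshitz distributed the vorticity over coaxial sheets \cite{LL}, and Feynman over quantized lines \cite{Feynman}. Only lines survive in $^4$He. Both are found in $^3$He-A, where a topologically stable soliton can bind the circulation quanta into a sheet \cite{Parts,Heinila}.

Eltsov {\it et al.} \cite{Eltsov} discovered that the rotation drive decides between them. Lines give way to sheets above a critical frequency, which falls with increasing amplitude. Modulation also breaks a single coiled sheet into many radial ones that respond much faster. These authors traced the fast response to the anisotropic mobility of the quanta, and saw in simulations that azimuthal sections become corrugated. They did not calculate a threshold, nor derive that the fastest state must be the one selected. A later review \cite{Volovik} gives the same qualitative account, and we know of no subsequent calculation.

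We obtain such results from the mobilities of Ref.~\cite{Eltsov}. The quanta slide along a sheet more easily than they move across it, so an oscillating counterflow gathers them at tips and crests and then pulls on them. This force is even in the counterflow and survives time averaging. It gives a sharp threshold for the growth of a closed sheet, Eq.~(\ref{linecrit}), and a lower and an upper critical frequency for coaxial sheets, Eq.~(\ref{window}). It also forces every stable pattern to be radial and fast, within the explicit errors (\ref{fast}) and (\ref{radial}).

The mechanism has classical relatives. Charge focusing by anisotropic conduction is the Carr--Helfrich effect of liquid crystals \cite{Carr,DGP}, which is also seen in smectics \cite{Blinov}. The buckling of confined layers is due to Helfrich and Hurault \cite{HH}, and the stretching of a closed sheet resembles that of a drop in an electric field \cite{Taylor}. Anisotropic vortex drag is known to destabilize flux--antiflux fronts \cite{Fisher}, and steady currents to elongate magnetic skyrmions \cite{Masell}. What is new here is the theory of driven vortex sheets. We claim no novelty for their static properties \cite{Thuneberg}.

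{\it Lines and sheets.}-- We take the sheets to be thin curves in the plane normal to the rotation axis, with a continuous circulation $\gamma$ per unit length and a tension $\sigma$. All energies and forces, including $\sigma$, are divided by $\rho_s$, whose anisotropy we ignore. The normal fluid rotates with the container. The Magnus force per unit circulation, ${\bf E}=({\bf v}_s-\boldsymbol\Omega\times{\bf r})\times\hat{\bf z}$, is the counterflow turned through a right angle. It obeys
\begin{equation}
{\bf E}=-\nabla\psi,\qquad \nabla\cdot{\bf E}=\gamma\,\delta_{\rm sheet}-2\Omega ,
\end{equation}
with $\psi$ constant on the wall at $r=R$.

Parallel sheets at spacing $b$ carry $\gamma=2\Omega b$. Their energy is least at $b_0=(3\sigma/\Omega^2)^{1/3}$ \cite{LL}. We measure departures from this spacing by
\begin{equation}
\tilde\sigma=\sigma-\gamma^2b/12=\sigma\,(1-b^3/b_0^3).
\end{equation}
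A closed sheet with $N$ quanta is a vortex line of circulation $Q=N\kappa$ and radius $r_N=Q^2/8\pi^2\sigma$. The usual doubly quantized line is the smallest member of this family \cite{Volovik}.

{\it Dynamics of a sheet.}-- According to Ref.~\cite{Eltsov}, the mobilities along and across a sheet of thickness $s$ scale as $\alpha_\parallel\propto p/s$ and $\alpha_\perp\propto s/p$, where $p=\kappa/\gamma$. We adopt these laws and neglect reactive friction. Then $G=\gamma\alpha_\parallel$ and $\eta=\gamma/\alpha_\perp$ are constants. The conserved flux of circulation along the sheet and the normal velocity are given by
\begin{equation}
J=G\,\bar{\bf E}\cdot{\bf t},\qquad \eta V=\gamma\,\bar{\bf E}\cdot{\bf n}-\sigma K .
\label{motion}
\end{equation}
Here ${\bf t}$ and ${\bf n}$ are the tangent and the normal, $K$ is the curvature, and $\bar{\bf E}$ is the mean of the fields on the two sides. We assume throughout that
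\begin{equation}
a=\alpha_\perp/\alpha_\parallel=\gamma^2/\eta G<1 .
\end{equation}
The estimate in Ref.~\cite{Eltsov} is $a\sim1/16$ at 1~rad/s.

On scales much larger than $b$ the vorticity flux is $\hat\Gamma{\bf E}$. The tensor $\hat\Gamma$ has the eigenvalue $\Gamma_\parallel=2\Omega\alpha_\parallel=G/b$ along the sheets and $\Gamma_\perp=a\Gamma_\parallel$ across them. For a small modulation of the drive, with amplitude $\Omega_1$ and frequency $\omega$, conservation of vorticity gives for the complex field amplitude
\begin{equation}
\nabla\cdot[(i\omega+\hat\Gamma)\hat{\bf E}]=-2i\omega\Omega_1 .
\label{macro}
\end{equation}
An axially symmetric state therefore has
\begin{equation}
\hat{\bf E}=-\frac{i\omega\Omega_1}{i\omega+\Gamma}\,{\bf r}.
\label{sym}
\end{equation}
Here $\Gamma=\Gamma_\perp$ for coaxial sheets and $\Gamma=\Gamma_\parallel$ for radial sheets. Lines have an intermediate rate $\Gamma_v\sim(\Gamma_\parallel\Gamma_\perp)^{1/2}$.

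{\it Transition from a line to a sheet.}-- Consider one small closed sheet far from the wall and from other vorticity. We represent the drive by a uniform field $E(t)\hat{\bf x}$ along the radius, with zero time average $\langle E\rangle$. The quanta slide around the loop at a rate of order $\alpha_\parallel\gamma/r_N$, and its shape changes at a rate of order $\alpha_\perp\gamma/r_N$. For $a\ll1$ we can choose $\omega$ far from both and between them. The shape is then frozen during a cycle. We take the quanta, all of one sign, to have at each instant the distribution $\gamma\ge0$ of total circulation $Q$ that minimizes
\begin{equation}
W=-\frac1{4\pi}\oint\!\!\oint\gamma\gamma'\ln|{\bf r}-{\bf r}'|\,d\ell\,d\ell'-E\oint x\gamma\,d\ell .
\end{equation}
With ${\bf n}$ pointing outward, the cycle average of Eq.~(\ref{motion}) is
\begin{equation}
\eta V=\langle f\rangle-\sigma K,\qquad f=\gamma\,\bar{\bf E}\cdot{\bf n}.
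\label{avg}
\end{equation}

The fate of the loop is decided by the sign of
\begin{equation}
\Delta=Q\langle|E|\rangle-4\sigma .
\label{linecrit}
\end{equation}
{\it Take any solution of Eq.~(\ref{avg}) that remains smooth and free of self-contact. If $\Delta<0$, its perimeter $L$ is bounded. If $\Delta>0$, both $L$ and its extent $X$ along the radius are unbounded.} Neither the initial shape nor the mobilities enter the criterion. It has a simple meaning: each end of a long loop is pulled by $Q|E|$ whenever it is the leading end, and is held at all times by two walls of tension $\sigma$.

The proof has three steps. First, the force $f$ is nowhere negative. For the minimizing distribution, $\psi$ equals a constant $\psi_0$ where $\gamma>0$, and $\psi\ge\psi_0$ on the rest of the loop \cite{Saff}. Since $\psi$ is harmonic inside, $\psi\ge\psi_0$ there as well. Thus wherever $\gamma>0$ the inner normal field is non-negative, and $\bar{\bf E}\cdot{\bf n}$ exceeds it by $\gamma/2$.

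Second, the tangential field vanishes where $\gamma>0$, and the mutual forces of the quanta cancel in the total. Hence $\oint fn_x\,d\ell=QE$, and $f\ge0$ implies $\oint f|n_x|\,d\ell\ge Q|E|$. The angle $\vartheta$ of the normal advances by $2\pi$ around any simple loop, convex or not, so $\oint K|n_x|\,d\ell=\int_0^{2\pi}|\cos\vartheta|\,d\vartheta=4$. Equation (\ref{avg}) now yields
\begin{equation}
\eta\oint V|n_x|\,d\ell\ge\Delta .
\label{push}
\end{equation}
In particular, no stationary shape exists for $\Delta>0$.

Third, let $F=\sigma L+\langle\min W\rangle$. Because $\gamma$ is a minimizer, the first variation of $\min W$ can be found by carrying the quanta along with the curve. This gives $\dot F=-\eta\oint V^2d\ell$. To bound $F$ we use $|{\bf r}-{\bf r}'|\le L$ and measure $x$ from the middle of the loop, which is allowed because $\langle E\rangle=0$. Since $X\le L/2$,
\begin{align}
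F&\ge\sigma L-\tfrac12Q\langle|E|\rangle X-\frac{Q^2}{4\pi}\ln L\nonumber\\
&\ge-\tfrac14\Delta\,L-\frac{Q^2}{4\pi}\ln L .
\label{Fbound}
\end{align}
For $\Delta<0$ this bounds $L$, as $F(t)\le F(0)$. For $\Delta>0$, Eq.~(\ref{push}) and the Schwarz inequality give $\dot F\le-\Delta^2/\eta L$. If $L_m(t)$ is the largest perimeter reached up to time $t$, then
\begin{equation}
\frac{\Delta^2t}{\eta L_m}\le F(0)+\tfrac14\Delta\,L_m+\frac{Q^2}{4\pi}\ln L_m .
\end{equation}
Thus $L_m$ grows asymptotically at least as fast as $(4\Delta t/\eta)^{1/2}$. The first line of Eq.~(\ref{Fbound}) shows that $X$ grows in proportion to $L$. This completes the proof.

For the drive $\Omega_1\sin\omega t$ and a loop at distance $r$ from the axis, $\langle|E|\rangle=2\Omega_1r/\pi$. The critical amplitude is therefore
\begin{equation}
\Omega_1=2\pi\sigma/Qr .
\label{lineamp}
\end{equation}

{\it Stability of driven sheets.}-- We next consider straight sheets $y=jb$ in a uniform periodic field $(E_x,E_y)$ of zero mean. The stack moves rigidly with velocity $\alpha_\perp E_y$, and this is an exact solution of Eq.~(\ref{motion}). Radial sheets have $E_y=0$ and azimuthal ones $E_x=0$. Write $E_y=\sum_\nu E_\nu e^{i\nu\omega t}$ and define
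\begin{equation}
\Pi=(1-a)\,b\sum_\nu\frac{\Gamma_\parallel^2\,|E_\nu|^2}{\Gamma_\parallel^2+\nu^2\omega^2}.
\label{Pi}
\end{equation}
{\it For every waveform and every $E_x(t)$, the stack is unstable if}
\begin{equation}
\Pi>\tilde\sigma ,
\label{unstable}
\end{equation}
{\it and every mode that varies along the sheets decays if}
\begin{equation}
(1-a/2)^2\,b\,\langle E_y^2\rangle\le\min(\tilde\sigma,\gamma^2b/4).
\label{stable}
\end{equation}

The drive thus acts as a negative tension $-\Pi$. Radial sheets with $b\le b_0$ satisfy Eq.~(\ref{stable}) at all amplitudes and frequencies. At $b=b_0$ every other orientation satisfies Eq.~(\ref{unstable}). The two criteria nearly meet for a harmonic drive with $\omega\ll\Gamma_\parallel$, provided $b^3\ge b_0^3/4$. They then differ only by the factor $(1-a/2)^2/(1-a)$, which is $1.001$ for $a=1/16$.

To derive them, displace sheet $j$ by $he^{ikx+iqj}$ and change its density by $ge^{ikx+iqj}$, with $k>0$. A density wave on one sheet has the potential $e^{-k|y|}/2k$, and a displacement acts as a dipole layer of strength $\gamma h$. With $\xi=kb/2$ and $\chi=\sin^2(q/2)$, the sums over sheets are
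\begin{align}
C&=\sum_j\frac{e^{iqj-kb|j|}}{2k}=\frac{b\sinh\xi\cosh\xi}{4\xi(\sinh^2\xi+\chi)},\\
\beta&=\gamma\sum_{j>0}e^{-kbj}\sin qj=\frac{\gamma\sin q}{4(\sinh^2\xi+\chi)} .
\end{align}
The mean field on the displaced sheet changes by
\begin{align}
\delta\bar E_x&=-ik(Cg-i\beta h),\nonumber\\
\delta\bar E_y&=-i\beta g/\gamma+(\gamma k^2C-2\Omega)h .
\end{align}
The normal force changes by $\gamma\delta\bar E_y+gE_y-ik\gamma E_xh-\sigma k^2h$. The flux of circulation along $x$ changes by $G(\delta\bar E_x+ikE_yh)-ik\gamma\alpha_\perp E_yh$, where the last term comes from the normal motion of the tilted sheet. The exact linearized equations are therefore
\begin{align}
\eta\dot h&=-(A+ik\gamma E_x)h+(E_y-i\beta)g,\nonumber\\
\dot g/Gk^2&=-Cg+[(1-a)E_y+i\beta]h,
\label{lin}
\end{align}
with $A=\sigma k^2+\gamma^2/b-\gamma^2k^2C$.

Take $q=0$ and let $k\to0$. Then $\beta=0$, $A=\tilde\sigma k^2+O(k^4)$, and $Gk^2C=\Gamma_\parallel+O(k^2)$. At $k=0$ the Floquet exponents are $0$ and $-\Gamma_\parallel$. The first is simple, so it continues to an analytic function $\lambda(k)$. We expand the mode as $h=e^{\lambda t}(1+kh_1+\dots)$ and $g=e^{\lambda t}(k^2g_2+\dots)$ with periodic coefficients. Since $\langle E_x\rangle=0$, $\lambda$ has no term linear in $k$, and
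\begin{equation}
\dot h_1=-i\alpha_\perp E_x,\qquad \dot g_2+\Gamma_\parallel g_2=G(1-a)E_y .
\label{g2}
\end{equation}
It follows that $\langle E_xh_1\rangle\propto\langle\dot h_1h_1\rangle=0$ and $\langle E_yg_2\rangle=\Pi$. Averaging the equation for $h$ at order $k^2$ gives
\begin{equation}
\eta\lambda=(\Pi-\tilde\sigma)k^2+O(k^3),
\end{equation}
which proves Eq.~(\ref{unstable}).

For the stability criterion we use the variables $(\eta^{1/2}h,\;g/kG^{1/2})$. The term with $E_x$ drops out of the Hermitian part of the matrix in Eq.~(\ref{lin}). The norm of the solution cannot grow at a rate above the largest eigenvalue of that part,
\begin{align}
\Lambda={}&-\frac{m_1+m_2}{2}+\Big\{\frac{(m_1-m_2)^2}{4}\nonumber\\
&+\frac{Gk^2}{\eta}\big[\beta^2+(1-a/2)^2E_y^2\big]\Big\}^{1/2},
\end{align}
where $m_1=A/\eta$ and $m_2=Gk^2C$. This is a concave function of $E_y^2$, so its time average is at most its value at $\langle E_y^2\rangle$. The mode therefore decays if
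\begin{equation}
(1-a/2)^2\langle E_y^2\rangle<AC-\beta^2 .
\label{det}
\end{equation}
The identity $4k^2C^2+4\beta^2/\gamma^2=(\cosh^2\xi-\chi)/(\sinh^2\xi+\chi)$ turns the right side into a weighted mean,
\begin{align}
AC-\beta^2&=\frac{D\sinh^2\xi+\gamma^2\chi/4}{\sinh^2\xi+\chi},\label{mean}\\
D&=\frac{\xi\coth\xi}{b}\Big[\sigma-\frac{\gamma^2b}{4}\,\frac{\xi\coth\xi-1}{\xi^2}\Big].\nonumber
\end{align}
Since $1<\xi\coth\xi<1+\xi^2/3$, we have $D>\tilde\sigma/b$ whenever $\tilde\sigma\ge0$. Hence Eq.~(\ref{stable}) implies Eq.~(\ref{det}) for all $k$ and $q$.

{\it Critical frequencies.}-- In a finite cylinder the elasticity of the layers protects the equilibrium coaxial state ($b=b_0$) against a weak drive. We find its threshold to leading order in $\epsilon=(b/R)^{1/2}$, at fixed $a$, $\omega/\Gamma_\parallel$, and number of quanta. {\it Coaxial sheets buckle if $\Omega_1>\Omega_{\rm th}$ and $\omega_-<\omega<\omega_+$, where}
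\begin{align}
\omega_\pm&=(\Gamma_\parallel\Gamma_\perp+\zeta^2)^{1/2}\pm\zeta,\label{window}\\
\zeta&=\tfrac12(\Gamma_\parallel+\Gamma_\perp)(\Omega_1^2/\Omega_{\rm th}^2-1)^{1/2},\nonumber\\
\Omega_{\rm th}^2&=\frac{2c}{\sqrt5}\,\frac{(1+a)^2}{1-a}\,\frac{\sigma}{R^3}.\label{Oth}
\end{align}
The constant $c$ is a pure number, defined in Eq.~(\ref{c}), with $7.2<c<12.01$. The lower frequency falls as $1/\Omega_1$ at large $\Omega_1/\Omega_{\rm th}$, so that the criterion becomes a critical angular acceleration. The product $\omega_-\omega_+=\Gamma_\parallel\Gamma_\perp$ does not depend on the amplitude.

To see this, let $E_x=0$ and $E_y=O(\epsilon\gamma)$. By Eqs.~(\ref{det}) and (\ref{mean}), a growing mode must have $kb\lesssim\epsilon$ and $q\lesssim\epsilon kb$. The sample admits no $q$ below the order of $b/R$, so $kb\sim\epsilon$ and $q\sim\epsilon^2$. The substitution $g=i\beta h/C+g'$ converts Eq.~(\ref{lin}) to
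\begin{align}
\eta\dot h&=-(A-\beta^2/C)h+i\beta E_yh/C+(E_y-i\beta)g',\nonumber\\
\dot g'&=-Gk^2Cg'+Gk^2(1-a)E_yh-i\beta\dot h/C .
\end{align}
In units $b=\gamma=\eta=1$ we have $\beta=O(1)$, $1/C=O(\epsilon^2)$, and $A-\beta^2/C=O(\epsilon^4)$. Relative to the mean of $h$, its oscillating part is $O(\epsilon^3)$. Also $g'=k^2g_2+O(\epsilon^5)$, with $g_2$ from Eq.~(\ref{g2}), and the averaged second equation gives $\langle g'\rangle=O(\epsilon^6)$. We average the first equation and expand Eq.~(\ref{mean}) at $\gamma^2b=12\sigma$. Up to terms of order $\epsilon^6$,
\begin{equation}
\eta\lambda=\Pi k^2-\frac{\sigma b^2}{60}k^4-\frac{3\sigma}{b^2}q^2 .
\label{disp}
\end{equation}

In the cylinder, Eqs.~(\ref{sym}) and (\ref{Pi}) give $\Pi=\Pi_Rr^2/R^2$ with
\begin{equation}
\Pi_R=\frac{(1-a)\,b\,\Omega_1^2R^2\,\omega^2\Gamma_\parallel^2}{2(\omega^2+\Gamma_\perp^2)(\omega^2+\Gamma_\parallel^2)} .
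\label{PiR}
\end{equation}
The wavelength along the sheets is of order $\epsilon R$, so the local value of $\Pi$ can be used. The modulation of $\tilde\sigma$ is of order $\sigma\Omega_1/\Omega\sim\epsilon^3\sigma$, and the stress due to the curvature of the undisturbed sheets is of order $\epsilon^4\sigma$. Both are small compared with $\Pi\sim\epsilon^2\sigma$. For a displacement $u(r)e^{im\phi}$ we put $k=m/r$. The last term of Eq.~(\ref{disp}) is the variation of a compression energy proportional to $\int(\partial_ru)^2r\,dr$. Hence
\begin{equation}
\eta\,\partial_tu=\frac{3\sigma}{r}\partial_r(r\partial_ru)-\frac{\sigma b^2m^4}{60r^4}u+\frac{\Pi_Rm^2}{R^2}u .
\label{cyl}
\end{equation}

Let the vortex-free layer at the wall have a width $d$ with $b\le d\ll R$. The field just outside the last sheet is $\Omega b$ and its gradient is $-2\Omega$. Moving this equipotential sheet outward by $u$ changes the outer pressure $E^2/2$ by $-\Omega^2b(2-kb\coth kd)u$. The inner stress changes only by $\Omega^2b^2\partial_ru$, so $u(R)=0$ to leading order.

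Equation (\ref{cyl}) is self-adjoint. We minimize its Rayleigh quotient over $u$ and over the large integer $m$, and scale $r$ by $R$. Growth occurs for $\Pi_R>c\sigma b/\sqrt5R$, where
\begin{equation}
c=\min_{u(1)=0}\frac{\big(\int_0^1u'^2r\,dr\int_0^1u^2r^{-3}dr\big)^{1/2}}{\int_0^1u^2r\,dr}.
\label{c}
\end{equation}
For $u=r^4(1-r)$ the three integrals are $1/18$, $1/168$, and $1/660$, which gives $c<12.01$. For the lower bound we use $(\int u^2r\,dr)^2\le\int u^2r^{-3}dr\int u^2r^5dr$. In the variable $r^3$, the lowest Dirichlet eigenvalue of the disk gives $\int u'^2r\,dr\ge9j_0^2\int u^2r^5dr$, where $j_0=2.4048\ldots$ is the first zero of the Bessel function $J_0$. Thus $c\ge3j_0>7.2$. Finally,
\begin{equation}
\frac{(\omega^2+\Gamma_\perp^2)(\omega^2+\Gamma_\parallel^2)}{\omega^2}=(\Gamma_\parallel+\Gamma_\perp)^2+\Big(\omega-\frac{\Gamma_\parallel\Gamma_\perp}{\omega}\Big)^2 ,
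\end{equation}
and solving the threshold condition for $\omega$ gives Eqs.~(\ref{window}) and (\ref{Oth}).

The window closes on both sides for a simple reason. In a slow drive the sheets follow the container and little counterflow arises. In a very fast drive the quanta have no time to collect on the crests.

{\it Dynamic response.}-- We now allow an arbitrary pattern of normals ${\bf n}({\bf r})$ at uniform spacing $b\le b_0$, and let vorticity pass freely through the rim. We take $R/b\to\infty$ at fixed $\Omega_1R/\Omega b$, with a pattern that varies on scales much larger than $b$. Then Eq.~(\ref{macro}) determines the field, and the criterion (\ref{unstable}) applies locally. We call the pattern locally stable if that criterion is met nowhere.

Let $\hat{\bf E}_{\rm rad}$ be the field (\ref{sym}) of ideal radial sheets and $\theta$ the angle between a sheet and the radius. Let $\|\cdot\|$ denote the root mean square over the cross section, and put $Z=|i\omega+\Gamma_\parallel|$. {\it Every locally stable pattern obeys}
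\begin{align}
\|\hat{\bf E}-\hat{\bf E}_{\rm rad}\|&\le w_0\equiv[2(1-a)\tilde\sigma/b]^{1/2},\label{fast}\\
\|r\sin\theta\|&\le\frac{w_0Z}{\omega\Omega_1}\Big(1+\frac{Z}{\Gamma_\parallel-\Gamma_\perp}\Big).\label{radial}
\end{align}

Indeed, by Eq.~(\ref{Pi}) the condition $\Pi\le\tilde\sigma$ reads
\begin{equation}
|\hat E_n|\le w_0Z/(\Gamma_\parallel-\Gamma_\perp),\qquad \hat E_n=\hat{\bf E}\cdot{\bf n}.
\label{En}
\end{equation}
The difference ${\bf e}=\hat{\bf E}-\hat{\bf E}_{\rm rad}$ is the gradient of a function that can be taken to vanish on the wall. From Eq.~(\ref{macro}),
\begin{equation}
(i\omega+\Gamma_\parallel)\nabla\cdot{\bf e}=(\Gamma_\parallel-\Gamma_\perp)\nabla\cdot(\hat E_n{\bf n}).
\end{equation}
Multiplying by the conjugate of that function and integrating by parts, we get $Z\|{\bf e}\|\le(\Gamma_\parallel-\Gamma_\perp)\|\hat E_n\|$. With Eq.~(\ref{En}) this is Eq.~(\ref{fast}). Equation (\ref{radial}) follows from $\|\hat{\bf E}_{\rm rad}\cdot{\bf n}\|\le\|\hat E_n\|+\|{\bf e}\|$.

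At the equilibrium spacing $w_0=0$, and only the radial pattern is locally stable. Its spacing is kept uniform by dilute hairpin folds. It meets the wall $2\pi R/b$ times, so it has the maximal number of sheets, $M_{\rm max}=\pi R/b$, of Ref.~\cite{Eltsov}. No pattern of this spacing relaxes faster. After a step in $\Omega$,
\begin{equation}
\frac{d}{dt}\int\frac{E^2}{2}\,d^2r=-\int{\bf E}\cdot\hat\Gamma{\bf E}\,d^2r\ge-\Gamma_\parallel\int E^2d^2r ,
\end{equation}
and the radial pattern attains equality.

For $b<b_0$ the error $w_0$ is finite but independent of the drive. By Eqs.~(\ref{sym}) and (\ref{fast}), every locally stable pattern has a smaller rms counterflow than an array of lines as soon as
\begin{equation}
\frac{\omega\Omega_1R}{\sqrt2}\Big(\frac1{|i\omega+\Gamma_v|}-\frac1Z\Big)>w_0 .
\end{equation}
The fast response is thus a consequence of stability and need not be postulated as a selection principle.

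{\it Comparison with measurement.}-- The sample of Ref.~\cite{Eltsov} has $R=2$~mm and $M_{\rm max}\approx20$ at 1~rad/s. These values give $b\approx0.31$~mm and $\sigma\approx1.0\times10^{-5}$~cm$^3$s$^{-2}$ \cite{note}. With $a=1/16$ and $c=12$, Eq.~(\ref{Oth}) yields $\Omega_{\rm th}\approx0.13$~rad/s. The single sheet was split by a modulation with $\Omega_1=0.4$~rad/s, for which the window is roughly $0.3\,\Gamma_\perp<\omega<3\,\Gamma_\parallel$. The period used, 10~s, lies inside it if $1/\Gamma_\perp\gtrsim0.5$~s and $1/\Gamma_\parallel\lesssim5$~s. Since $R/b$ is only about 6, these numbers are estimates. The upper critical frequency, the product rule, and the scaling $\Omega_{\rm th}\propto R^{-3/2}$ are predictions that remain to be tested.

For $Q=2\kappa$ and $r\approx R$, Eq.~(\ref{lineamp}) gives $0.24$~rad/s, while lines were converted to sheets at $0.35$~rad/s. This is not a quantitative test. The core of a doubly quantized line is not thin, and the experimental frequencies lie below the range in which Eq.~(\ref{avg}) holds. In particular, we have not derived the observed limiting period of about $10^3$~s, which Ref.~\cite{Eltsov} associates with textural changes at the wall. Nor have we followed the corrugations to the stage at which they form new contacts with the wall.

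{\it Conclusion.}-- Within the thin-sheet model, the rectified force of an oscillating counterflow selects radial sheets. In a fast drive it draws a closed sheet out along the radius once $Q\langle|E|\rangle$ exceeds $4\sigma$. It buckles coaxial sheets in a calculable window of frequencies. In a large sample at the equilibrium spacing it leaves only the radial pattern locally stable, and this pattern is also the fastest. The ingredients are a wall with tension and vorticity that moves most easily along it, so the same analysis should carry over to other condensates with vortex sheets and strongly damped vortex motion.

\end{document}
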